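\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\clb}{\overline{B}}
\newcommand{\escpr}[1]{\langle #1\rangle}

\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Isoperimetric regions in convex bodies]{A short proof of the convergence of isoperimetric regions in Euclidean convex bodies}
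\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the theorems of Ritor\'e and Vernadakis on the relative isoperimetric problem in a convex body with arbitrary boundary. The isoperimetric profile, the isoperimetric regions and their free boundaries pass to the limit under Hausdorff convergence of the bodies, and rescaled regions of small volume subconverge to a ball in a tangent cone of least solid angle. The proofs rest on adjusting the volume of a set with one ball, chosen by averaging. They use no regularity theory, no concavity of the profile and no bilipschitz maps. We also show that Hausdorff convergence of convex bodies does not imply Lipschitz convergence, an implication on which the original proofs relied.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\rr^n$, $n\ge 2$, be a \emph{convex body}, that is, a compact convex set whose interior is not empty. The \emph{relative isoperimetric problem} asks for the subsets of $C$ of given volume $v$ with least perimeter, where the part of the boundary lying on $\ptl C$ is not counted. The least perimeter is denoted by $I_C(v)$, the function $I_C$ is the \emph{isoperimetric profile}, and the minimizers are the \emph{isoperimetric regions}. Nothing will be assumed about the smoothness of $\ptl C$.

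When $\ptl C$ is smooth the variation formulas are available. Sternberg and Zumbrun \cite{SZ} used them to show that $I_C$ is concave, and Kuwert \cite{Ku} to show that $I_C^{n/(n-1)}$ is concave. E.~Milman \cite{Mi} extended the latter result to all convex bodies. Small volumes were studied in the smooth setting by B\'erard and Meyer \cite{BM}, Morgan and Johnson \cite{MJ} and Fall \cite{Fa}. In a convex cone, balls about the vertex are minimizers by Lions and Pacella \cite{LP}, and the equality case for general cones was settled by Figalli and Indrei \cite{FI}.

For arbitrary convex bodies, Ritor\'e and Vernadakis \cite{RV} reached two main conclusions. The first is that profiles, isoperimetric regions and free boundaries converge when the bodies converge in Hausdorff distance \cite[Thms.~4.1, 5.11 and 5.13]{RV}. The second, which builds on the first, is that small volumes are governed by the tangent cones of least solid angle \cite[Thm.~6.6]{RV}. Their argument transfers sets between bodies by bilipschitz maps, obtains the concavity of $I_C^{n/(n-1)}$ from Kuwert's theorem by smooth approximation, derives from it a density estimate modeled on Leonardi and Rigot \cite{LR}, and ends with the quantitative inequality of \cite{FI}. The behavior for small volumes was later treated in unbounded convex bodies by Leonardi, Ritor\'e and Vernadakis \cite{LRV}, and in non-collapsed $\mathrm{RCD}$ spaces by Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS}. These works also go through concavity properties of the profile, which come from smooth approximation in the first case and from Laplacian comparison in the second.

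In this paper we prove both conclusions directly and in full generality, as Theorems~\ref{thm:conv} and~\ref{thm:small}. Apart from basic facts on convex sets and sets of finite perimeter, we quote only the classical Wulff theorem in $\rr^n$, and only in the last section. Some replacement for the bilipschitz maps is in fact necessary: the assertion \cite[Thm.~3.4]{RV} that Hausdorff convergence implies Lipschitz convergence is false, as we show in Remark~\ref{rem:lip}.

Our argument is a comparison of two exponents. If a ball of radius $r$ adds volume $s$ to a set, then it adds at most $ns/r$ to its perimeter. By averaging, one can add volume exactly $s$ with a ball of radius at least of order $s^{1/(n+1)}$. Hence volume can be adjusted at a cost of order $s^{n/(n+1)}$, with a constant independent of the shape of $C$, see Proposition~\ref{prp:profile}. For small $s$ this cost is negligible against $s^{(n-1)/n}$, the order of the least perimeter of a set of volume $s$. A uniform density estimate follows in a few lines, and it turns $L^1$ convergence into Hausdorff convergence. A single blow-up then yields the existence of a smallest tangent cone, the asymptotics of the profile and the shape of the small regions.

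The separate ingredients are known. The estimate for adding a ball is used in $\rr^n$ by Gonzalez, Massari and Tamanini \cite{GMT}, and was extended to metric spaces in \cite[Thm.~1.1]{APP} and \cite{PR}. The work closest to ours is that of Antonelli, Pasqualetto, Pozzetta and Violo \cite{APPV}, who deduce from it density estimates with constants depending on the region. The averaging inequality, and the lower bound on the profile that it gives, follow Coulhon and Saloff-Coste \cite{CS}. Balls chosen by averaging are a usual way to prove continuity of profiles, see \cite{Ri}, and H\"older continuity with the critical exponent $(n-1)/n$ is proved in \cite{MN}. Volume adjustments with a power cost were studied by Cinti and Pratelli \cite{CP}. Rescaling is used as in \cite{MJ} and \cite{RV}, and loss of volume is excluded by the subadditivity argument of Lions \cite{Li}. What we add is the combination of the first two ingredients, which beats the critical exponent with uniform constants and so makes concavity unnecessary.

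The paper is arranged as follows. Section~\ref{sec:pre} fixes the notation and lists the standard facts we use. Section~\ref{sec:est} contains the estimates for the profile. In Section~\ref{sec:conv} we prove the density estimate and the convergence theorem, and in Section~\ref{sec:small} we deal with small volumes and polytopes.

\section{Preliminaries}
\label{sec:pre}

We write $|E|$ for the volume of $E\subset\rr^n$, and $B(x,r)$, $\clb(x,r)$ for open and closed balls. We set
\[
q=\frac{n-1}{n},\qquad \omega=|B(0,1)|,\qquad B_C(x,r)=C\cap B(x,r).
\]

Let $C$ be a convex body and $b(C)=\inf_{x\in C}|B_C(x,1)|$. A homothety with center $x\in C$ and ratio in $(0,1]$ maps $C$ into itself, so $r^{-n}|B_C(x,r)|$ is non-increasing in $r$. Hence, for $x\in C$ and $0<r\le 1\le\la$,
\begin{equation}
\label{eq:b}
|B_C(x,r)|\ge b(C)\,r^n,\qquad b(\la C)\ge b(C)\ge\frac{|C|}{(1+\diam C)^n}.
\end{equation}
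The \emph{tangent cone} at $p\in C$, translated to the origin, is $T_p=\cl\big(\bigcup_{t>0}t(C-p)\big)$. Its \emph{solid angle} is $n|T_p\cap B(0,1)|$. We use instead the quantity
\[
\gamma(p)=n\,|T_p\cap B(0,1)|^{1/n}\le n\,\omega^{1/n},
\]
which increases with the solid angle. The isoperimetric profile of $T_p$ is $\gamma(p)\,v^q$ by \cite{LP}.

For sets of finite perimeter we refer to \cite[Ch.~3]{AFP} and \cite[Chs.~12--15]{Ma}. The perimeter measure of $E$ is $P(E,\cdot)$, its reduced boundary is $\ptl^*E$, and its outer unit normal is $\nu_E$. If $K$ is a closed convex set with interior points and $E\subset K$, we put $P_K(E)=P(E,\intt K)$. Thus
\[
I_C(v)=\min\{P_C(E):E\subset C,\ |E|=v\},\qquad 0\le v\le|C|,
\]
the minimum being attained by compactness and lower semicontinuity. Complements of isoperimetric regions are isoperimetric, $I_C(v)=I_C(|C|-v)$, and $I_{\la C}(\la^nv)=\la^{n-1}I_C(v)$.

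Since $\ptl K$ is locally Lipschitz, a bounded set $E\subset K$ with $P_K(E)<\infty$ has finite perimeter in $\rr^n$. Its blow-up at $y\in\ptl^*E$ is the half-space with outer normal $\nu_E(y)$. If $y\in\ptl K$, this half-space is contained in any half-space supporting $K$ at $y$, and so coincides with it. Therefore
\begin{equation}
\label{eq:normal}
\escpr{z-y,\nu_E(y)}\le 0\qquad\text{for all } y\in\ptl^*E\cap\ptl K,\ z\in K.
\end{equation}
We also need the usual cutting inequality. The function $m(t)=|E\cap B(x,t)|$ is absolutely continuous and, for almost every $t>0$,
\begin{equation}
\label{eq:cut}
P_K(E\cap B(x,t))+P_K(E\setminus B(x,t))\le P_K(E)+2m'(t).
\end{equation}

Closed sets $A_i$ \emph{converge locally} (in the sense of Kuratowski) to a closed set $A$ if each point of $A$ is a limit of points $x_i\in A_i$, and each limit of such points along a subsequence lies in $A$. This is equivalent to the pointwise convergence $d(\cdot,A_i)\to d(\cdot,A)$, where $d(\cdot,\emptyset)=\infty$. Every sequence of closed sets has a locally convergent subsequence. For non-empty sets in a fixed ball, local convergence is convergence in Hausdorff distance. See \cite[Ch.~4]{RW}.

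Suppose that closed convex sets $K_i$ converge locally to a set $K$ with interior points. Then $K$ is convex and each compact subset of $\intt K$ lies in $\intt K_i$ for large $i$, so that $K_i\to K$ in $L^1_{\rm loc}(\rr^n)$. Exhausting $\intt K$ by relatively compact open sets, we see that any sequence $E_i\subset K_i$ with $P_{K_i}(E_i)$ bounded has a subsequence converging in $L^1_{\rm loc}(\rr^n)$ to a subset of $K$, and that
\begin{equation}
\label{eq:lsc}
P_K(E)\le\liminf_{i\to\infty}P_{K_i}(E_i)\qquad\text{whenever } E_i\to E \text{ in } L^1_{\rm loc}(\rr^n).
\end{equation}

Finally, the \emph{support} $\spt E$ is the set of points $x$ with $|E\cap B(x,r)|>0$ for all $r>0$. It is the closure of the set of points of density one. We call $E$ \emph{$\eps$-thick} if
\[
|E\cap B(x,r)|\ge\eps r^n\qquad\text{for all } x\in\spt E,\ 0<r\le 1.
\]
By Lebesgue's density theorem, a thick set differs from its support by a null set. We represent such a set $E\subset K$ by its support, which is the normalization of \cite{RV}, and define its \emph{free boundary} as $\ptl_KE=\cl(\ptl E\cap\intt K)$. A thick set of finite volume is bounded, since it cannot contain the centers of infinitely many disjoint unit balls.

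\section{Estimates for the isoperimetric profile of a convex body}
\label{sec:est}

We begin with two lemmas on arbitrary sets of finite perimeter. The first bounds the cost of adding a ball, and the second finds a ball that is almost contained in the set.

\begin{lemma}
\label{lem:ball}
Let $C$ be a convex body and $E\subset C$ a set of finite perimeter. For all $x\in C$ and $r>0$,
\[
P_C(E\cup B_C(x,r))\le P_C(E)+\frac{n}{r}\,|B_C(x,r)\setminus E|.
\]
\end{lemma}

\begin{proof}
Let $\Omega=\intt C$, $B=B(x,r)$, $G=B_C(x,r)\setminus E$ and $X(y)=(y-x)/r$. The set $\ptl^*G$ is covered by the disjoint sets $\ptl C$, $\Omega\cap\ptl B$ and $\Omega\cap B$. On the first one, $\escpr{X,\nu_G}\ge 0$ by \eqref{eq:normal}. On the second, $\nu_G=X$ by \eqref{eq:normal} applied to $\clb$. On the third, $|X|\le 1$ and $G$ is the complement of $E$. So the divergence theorem gives
\[
\frac nr\,|G|\ge P(G,\Omega\cap\ptl B)-P(E,\Omega\cap B).
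\]
As $\chi_{E\cup G}=\chi_E+\chi_G$ is constant in $\Omega\cap B$, we conclude that
\[
P_C(E\cup G)\le P(E,\Omega\setminus B)+P(G,\Omega\cap\ptl B)\le P_C(E)+\frac nr\,|G|.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:average}
Let $C$ be a convex body and $E\subset C$ a set of finite perimeter with $|E|>0$. For every $r>0$ there is $x\in E$ such that
\[
|B_C(x,r)\setminus E|\le\omega\,r^{n+1}\,\frac{P_C(E)}{|E|}.
\]
\end{lemma}

\begin{proof}
Let $\Omega=\intt C$ and $z\in\rr^n$. If $x$ and $x+z$ lie in $\Omega$, so does the segment joining them. Hence, for $u\in C^\infty(\Omega)$,
\begin{align*}
\int_{\Omega\cap(\Omega-z)}|u(x+z)-u(x)|\,dx
&\le|z|\int_0^1\!\int_{\Omega\cap(\Omega-z)}|\nabla u(x+tz)|\,dx\,dt\\
&\le|z|\int_\Omega|\nabla u|.
\end{align*}
Take smooth functions $u_k\to\chi_E$ in $L^1(\Omega)$ with $\int_\Omega|\nabla u_k|\to P_C(E)$, see \cite[Thm.~3.9]{AFP}. In the limit we get $|\{x\in E:x+z\in C\setminus E\}|\le|z|\,P_C(E)$. Integration over $z\in B(0,r)$ yields
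\[
\int_E|B_C(x,r)\setminus E|\,dx\le\omega\,r^{n+1}P_C(E),
\]
and we choose a point where the integrand does not exceed its mean.
\end{proof}

The next proposition contains everything we need to know about the profile. Its first part is \cite[Prop.~6.2]{RV}.

\begin{proposition}
\label{prp:profile}
Let $C$ be a convex body and $0<v<|C|$.
\begin{enumerate}
\item[(i)] $I_C(v)\le\gamma(p)\,v^q$ for every $p\in C$.
\item[(ii)] If $2v\le a\le b(C)$, then $I_C(v)\ge\omega^{-1}(a/2)^{(n+1)/n}\,v^q$.
\item[(iii)] If $E\subset C$, $0<|E|<|C|$, and $\omega P_C(E)\le\Lambda\min\{|E|,|C\setminus E|\}$ with $\Lambda>0$, then
\[
I_C(v)\le P_C(E)+n\,\Lambda^{1/(n+1)}\,\big|v-|E|\big|^{n/(n+1)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $r$ with $|B_C(p,r)|=v$. Lemma~\ref{lem:ball} with $E=\emptyset$ gives $I_C(v)\le nv/r$. Since $C\subset p+T_p$, we have $v^{1/n}\le r\gamma(p)/n$, and (i) follows.

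(ii) Let $E$ be an isoperimetric region of volume $v$ and $r=(2v/a)^{1/n}\le 1$. By \eqref{eq:b}, $|B_C(x,r)\setminus E|\ge v$ for all $x\in C$. Lemma~\ref{lem:average} then gives $v^2\le\omega r^{n+1}I_C(v)$, which is (ii).

(iii) There is nothing to prove if $v=|E|$. Replacing $E$, $v$ by $C\setminus E$, $|C|-v$ if necessary, we may assume $s=v-|E|>0$. Let $r_0=(s/\Lambda)^{1/(n+1)}$. By Lemma~\ref{lem:average} there is $x\in E$ with $|B_C(x,r_0)\setminus E|\le s$. As $s<|C\setminus E|$, there is $r\ge r_0$ with $|B_C(x,r)\setminus E|=s$. The set $E\cup B_C(x,r)$ has volume $v$, and by Lemma~\ref{lem:ball} its perimeter is at most $P_C(E)+ns/r_0$.
\end{proof}

\section{Density and limits of isoperimetric regions}
\label{sec:conv}

In this section we show that isoperimetric regions and their complements are uniformly thick, and that for such sets $L^1$ convergence controls both the sets and their free boundaries. The first main theorem will follow.

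\begin{proposition}
\label{prp:density}
For every $a>0$ there is $\eps=\eps(n,a)>0$ with the following property. If $E$ is an isoperimetric region in a convex body $C$ and
\begin{equation}
\label{eq:a}
\min\{b(C),|E|,|C\setminus E|\}\ge a,\qquad P_C(E)\le 1/a,
\end{equation}
then $E$ and $C\setminus E$ are $\eps$-thick.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider $E$. The positive constants $c$, $L$, $t_0$ below depend only on $n$ and $a$. Fix $x\in\spt E$ and let $m(t)=|E\cap B(x,t)|$, so that $0<m(t)\le\omega t^n$. When $\omega t^n\le a/2$ we have
\begin{align*}
P_C(E\cap B(x,t))&\ge c\,m(t)^q,\\
P_C(E\setminus B(x,t))&\ge P_C(E)-L\,m(t)^{n/(n+1)}.
\end{align*}
The first inequality is Proposition~\ref{prp:profile}(ii). The second is trivial if $P_C(E\setminus B(x,t))>1/a$. Otherwise it is Proposition~\ref{prp:profile}(iii) for the set $E\setminus B(x,t)$, with $v=|E|$ and $\Lambda=2\omega/a^2$, because $P_C(E)=I_C(|E|)$.

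We insert both inequalities in \eqref{eq:cut}. Since $n/(n+1)>q$ and $m(t)\le\omega t^n$, there is $t_0\le 1$ such that
\[
2m'\ge c\,m^q-L\,m^{n/(n+1)}\ge\frac c2\,m^q\qquad\text{a.e. in }(0,t_0).
\]
Thus $(m^{1/n})'\ge c/(4n)$ a.e. in $(0,t_0)$, and $m(r)\ge m(t_0r)\ge(ct_0/(4n))^n\,r^n$ for $0<r\le 1$.
\end{proof}

\begin{lemma}
\label{lem:thick}
Let $K_i$, $K$ be closed convex sets with interior points such that $K_i\to K$ locally. Let $E_i\subset K_i$ converge to $E\subset K$ in $L^1_{\rm loc}(\rr^n)$, and assume that all the sets $E_i$, $K_i\setminus E_i$ are $\eps$-thick. Then $E$ is $\eps$-thick, $E_i\to E$ locally, and $\ptl_{K_i}E_i\to\ptl_KE$ locally.
\end{lemma}

\begin{proof}
A ball centered on $\spt E$ meets $E_i$ in positive volume for large $i$. So each point of $\spt E$ is a limit of points $x_i\in\spt E_i$. Conversely, if $x_i\in\spt E_i$ and $x_i\to x$ along a subsequence, then along it
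\[
|E\cap B(x,r)|=\lim|E_i\cap B(x_i,r)|\ge\eps r^n,\qquad 0<r\le 1.
\]
Hence $\spt E_i\to\spt E$ locally and $E$ is $\eps$-thick. In the same way, the sets $E_i'=\spt(K_i\setminus E_i)$ converge locally to $E'=\spt(K\setminus E)$.

Now take $E=\spt E$. The open set $(\intt K)\setminus E$ is contained in $E'$, so $\ptl_KE\subset E\cap E'$. On the other hand, if an open ball $B$ meets both $E$ and $E'$, then the connected set $B\cap\intt K$ meets both $E$ and its complement in positive volume, and so it meets $\ptl E$. Therefore
\[
d(\cdot,\ptl_KE)=\max\{d(\cdot,E),\,d(\cdot,E')\}.
\]
The same identity holds for $E_i\subset K_i$, and the convergence of the free boundaries follows.
\end{proof}

\begin{theorem}
\label{thm:conv}
Let $C_i$ be convex bodies converging in Hausdorff distance to a convex body $C$, and let $v_i\in[0,|C_i|]$ converge to $v$.
\begin{enumerate}
\item[(i)] $I_{C_i}(v_i)\to I_C(v)$. Consequently the normalized profiles $t\mapsto I_{C_i}(t|C_i|)$ converge to $t\mapsto I_C(t|C|)$ uniformly on $[0,1]$.
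\item[(ii)] Suppose $0<v<|C|$, and let $E_i\subset C_i$ be isoperimetric regions of volume $v_i$. Then there is an isoperimetric region $E\subset C$ of volume $v$ such that, along a subsequence, $E_i\to E$ in $L^1$ and in Hausdorff distance, and $\ptl_{C_i}E_i\to\ptl_CE$ in Hausdorff distance.
\end{enumerate}
\end{theorem}

\begin{proof}
If $v=0$ or $v=|C|$, then $I_{C_i}(v_i)\to 0$ by Proposition~\ref{prp:profile}(i) and the symmetry of the profile. So let $0<v<|C|$.

Placing the origin in $\intt C$, we find $\la_i\to 1$ with $C_i\subset\la_iC$. Let $F\subset C$ be an isoperimetric region of volume $v$ and $F_i=C_i\cap\la_iF$. Then $P_{C_i}(F_i)\le\la_i^{n-1}I_C(v)$, and $|F_i|\to v$ because $|\la_iC\setminus C_i|\to 0$. For large $i$, Proposition~\ref{prp:profile}(iii) applies to $F_i\subset C_i$ with $\Lambda$ independent of $i$, and gives
\[
\limsup_{i\to\infty}I_{C_i}(v_i)\le I_C(v).
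\]
In particular, isoperimetric regions $E_i\subset C_i$ of volume $v_i$ have bounded perimeters. So any subsequence has a further subsequence converging in $L^1$ to a set $E\subset C$ of volume $v$. Along it, \eqref{eq:lsc} gives
\[
I_C(v)\le P_C(E)\le\liminf I_{C_i}(v_i).
\]
Hence $I_{C_i}(v_i)\to I_C(v)$ and $E$ is isoperimetric. Taking $C_i=C$ shows that $I_C$ is continuous, and the uniform convergence in (i) follows because $v_i$ was an arbitrary convergent sequence.

By \eqref{eq:b}, the regions $E_i\subset C_i$ satisfy \eqref{eq:a} with a fixed $a>0$ for large $i$. As all the sets lie in a fixed ball, Proposition~\ref{prp:density} and Lemma~\ref{lem:thick} give (ii).
\end{proof}

\begin{remark}
\label{rem:lip}
It is stated in \cite[Thm.~3.4]{RV} that, if $C_i\to C$ in Hausdorff distance, there are bijections between $C$ and $C_i$ whose bilipschitz constants tend to $1$. This fails for $C=[0,1]^n$ and $C_i=C+\clb(0,1/i)$. Indeed, let $f:C\to C_i$ be a bijection such that $f$ and $f^{-1}$ are $L$-Lipschitz. Then $B_{C_i}(f(0),r/L)\subset f(B_C(0,r))$, so
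\[
|B_{C_i}(f(0),r/L)|\le L^n\,2^{-n}\omega r^n.
\]
Every point of $C_i$ lies in a closed ball of radius $1/i$ contained in $C_i$. Hence the left-hand side is at least $(\frac12-o(1))\,\omega\,(r/L)^n$ as $r\to 0$, and $L^{2n}\ge 2^{n-1}$ for every $i$. The faulty step is \cite[Lemma~3.3(ii)]{RV}: the convex functions $(x^2+1/i)^{1/2}$ converge uniformly to $|x|$, but the differences have Lipschitz constant $1$.

When maps $f_i:C_i\to C$ with bilipschitz constants tending to $1$ do exist, a subsequence of $f_i^{-1}$ converges uniformly to an isometry $g$ of $C$ by the Arzel\`a--Ascoli theorem. Then Theorem~\ref{thm:conv}(ii) shows that $f_i(E_i)$ subconverges in Hausdorff distance to the isoperimetric region $g^{-1}(E)$. This is the remaining assertion of \cite[Thm.~5.11]{RV}.
\end{remark}

\section{Isoperimetric regions of small volume}
\label{sec:small}

We now rescale regions of small volume and identify their limit. We first recall the \emph{Wulff theorem}. Let $W\subset\rr^n$ be a convex body and $h(\nu)=\max_{z\in W}\escpr{z,\nu}$. Then every set $F\subset\rr^n$ of finite perimeter with $0<|F|<\infty$ satisfies
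\begin{equation}
\label{eq:wulff}
\int_{\ptl^*F}h(\nu_F)\,d\mathcal H^{n-1}\ge n\,|W|^{1/n}|F|^q,
\end{equation}
and equality implies that $F=y+\rho W$ up to a null set, for some $y\in\rr^n$ and $\rho>0$. See \cite{FM} or \cite[Thms.~2.3 and A.1]{FMP}. The usual hypothesis $0\in\intt W$ is not needed, since $\int_{\ptl^*F}\nu_F\,d\mathcal H^{n-1}=0$ and so translating $W$ changes neither side.

The next lemma is deduced from \eqref{eq:wulff} as is done for cones in \cite{FI} and \cite{CRS}. For other proofs of such inequalities and of their rigidity, see \cite{LRV} and \cite{APPS}.

\begin{lemma}
\label{lem:cone}
Let $T$ be a closed convex cone with vertex $0$ and interior points, let $W=T\cap\clb(0,1)$, and let $K\supset T$ be a closed convex set. If $F\subset K$ is bounded and $|F|>0$, then
\[
P_K(F)\ge n\,|W|^{1/n}|F|^q.
\]
If equality holds, then there are $y\in\rr^n$ and $\rho>0$ such that $K=y+T$ and, up to a null set, $F=y+\rho W$.
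\end{lemma}

\begin{proof}
We may assume $P_K(F)<\infty$. At a point of $\ptl^*F\cap\ptl K$, the linear function $\escpr{\cdot,\nu_F}$ is bounded above on the cone $T$ by \eqref{eq:normal}. It is then non-positive on $T$, so $h(\nu_F)=0$. At the other points of $\ptl^*F$ we use $h(\nu_F)\le 1$. The inequality now follows from \eqref{eq:wulff}.

If equality holds, we may take $F=y+\rho W\subset K$, and $h(\nu_F)=1$ almost everywhere on $\ptl^*F\cap\intt K$. But $\ptl^*F\cap B(y,\rho)$ lies on the boundary of $y+T$, and there $h(\nu_F)=0$ by the argument just given. So $F$ has no perimeter in the convex open set $U=B(y,\rho)\cap\intt K$. As $U$ contains $\intt F$, it follows that $U\subset F$. Thus $K\cap B(y,\rho)\subset y+T$, and $K\subset y+T$ because $K$ is convex and contains $y$. Conversely, if $z\in T$, then $(1-t)y+t(z/t)\in K$ for $0<t<1$, and letting $t\to 0$ gives $y+z\in K$.
\end{proof}

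\begin{theorem}
\label{thm:small}
Let $C\subset\rr^n$ be a convex body. Then $\gamma$ attains its minimum $\gamma_{\min}$ on $C$, and
\begin{equation}
\label{eq:asymp}
\lim_{v\to 0}\frac{I_C(v)}{\gamma_{\min}\,v^q}=1.
\end{equation}
Moreover, let $E_i\subset C$ be isoperimetric regions of positive volumes $v_i\to 0$, and let $\la_i=v_i^{-1/n}$. Along a subsequence, there are points $p_i\in\ptl C$ converging to a point $p$ with $\gamma(p)=\gamma_{\min}$ such that $\la_i(C-p_i)\to T_p$ locally, and
\[
\la_i(E_i-p_i)\to T_p\cap\clb(0,\rho),\qquad
\la_i(\ptl_CE_i-p_i)\to T_p\cap\ptl B(0,\rho)
\]
in Hausdorff distance. Here $\rho=n/\gamma_{\min}$ is the radius for which $|T_p\cap B(0,\rho)|=1$.
\end{theorem}

\begin{proof}
Let $\mu=\liminf_{v\to 0}I_C(v)/v^q$. By Proposition~\ref{prp:profile}(i) and (ii),
\begin{equation}
\label{eq:mu}
0<\mu\le\gamma(x)\qquad\text{for all }x\in C.
\end{equation}
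We first consider isoperimetric regions $E_i$ whose volumes $v_i\to 0$ satisfy
\begin{equation}
\label{eq:seq}
I_C(v_i)/v_i^q\to\mu.
\end{equation}
Choose $x_i\in E_i$ and put $K_i=\la_i(C-x_i)$ and $F_i=\la_i(E_i-x_i)$. Then $F_i$ is an isoperimetric region of volume $1$ in $K_i$, it contains $0$, and $P_{K_i}(F_i)\to\mu$. Along a subsequence, $x_i\to p\in C$ and $K_i$ converges locally to a closed convex set $K$. For $z\in C$ and $t>0$ we have $t(z-x_i)\in K_i$ as soon as $\la_i\ge t$. Hence $T_p\subset K$.

Along a further subsequence, $F_i\to F\subset K$ in $L^1_{\rm loc}(\rr^n)$. By \eqref{eq:b} and Proposition~\ref{prp:density}, the sets $F_i$ and $K_i\setminus F_i$ are $\eps$-thick for large $i$, with a fixed $\eps$. By Lemma~\ref{lem:thick}, $F$ is thick, and the sets $F_i$ and their free boundaries converge locally to $F$ and $\ptl_KF$. In particular $0\in F$, so $w=|F|$ lies in $(0,1]$, and $F\subset B(0,R)$ for some $R$.

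For large $i$, the set $F_i$ misses the compact shell $\{R\le|x|\le R+1\}$. Its perimeter is then the sum of those of $G_i=F_i\cap B(0,R)$ and $H_i=F_i\setminus G_i$. We have $G_i\to F$ in $L^1$ and $|H_i|\to 1-w$. By scaling and the definition of $\mu$,
\[
P_{K_i}(H_i)\ge v_i^{-q}\,I_C(v_i|H_i|)\ge(\mu-o(1))\,|H_i|^q.
\]
Using \eqref{eq:lsc} for $G_i$, then Lemma~\ref{lem:cone}, and then \eqref{eq:mu}, we obtain
\begin{equation}
\label{eq:chain}
\mu\ge P_K(F)+\mu(1-w)^q\ge\gamma(p)\,w^q+\mu(1-w)^q\ge\mu\,\big(w^q+(1-w)^q\big).
\end{equation}
Since $w^q+(1-w)^q>1$ for $0<w<1$, we must have $w=1$. So equality holds throughout \eqref{eq:chain}, and $P_K(F)=\gamma(p)=\mu$.

By \eqref{eq:mu}, the point $p$ minimizes $\gamma$ and $\mu=\gamma_{\min}$. As $I_C(v)\le\gamma(p)\,v^q$ for all $v$, the lower limit defining $\mu$ is a limit. This proves \eqref{eq:asymp}. It also shows that \eqref{eq:seq} holds for every sequence $v_i\to 0$, so the above argument applies to the regions in the statement.

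It remains to describe the limit. If $H_i$ contains a point $x$, then $B(x,1)$ misses $G_i$, and so $|H_i|\ge\eps$. As $|H_i|\to 0$, we get $F_i\subset B(0,R)$ for large $i$. Hence $F_i\to F$ and $\ptl_{K_i}F_i\to\ptl_KF$ in Hausdorff distance. By the equality case of Lemma~\ref{lem:cone},
\[
K=y+T_p,\qquad F=y+\big(T_p\cap\clb(0,\rho)\big),\qquad \ptl_KF=y+\big(T_p\cap\ptl B(0,\rho)\big)
\]
for some $y\in\rr^n$. The function $\gamma$ is larger at interior points than at boundary points, so $p\in\ptl C$ and $y\in\ptl K$. Each ball about $y$ therefore meets both $K_i$ and its complement for large $i$, and there are points $y_i\in\ptl K_i$ converging to $y$. The points $p_i=x_i+y_i/\la_i$ have the required properties.
\end{proof}

In a polytope the small regions can be described exactly, as in \cite[Thm.~6.8]{RV}.

\begin{corollary}
\label{cor:polytope}
Let the convex body $C$ be a polytope. Every isoperimetric region of sufficiently small volume is of the form $C\cap\clb(p,r)$, where $p$ is a vertex of least solid angle.
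\end{corollary}

\begin{proof}
Suppose that the regions $E_i$ are not of this form and have volumes $v_i\to 0$. By Theorem~\ref{thm:small}, a subsequence shrinks to a point $p$ minimizing $\gamma$. This point is a vertex, since the tangent cone at a relative interior point of a face of positive dimension strictly contains the tangent cones at the vertices of that face.

Near $p$ the sets $C$ and $p+T_p$ coincide. So, for large $i$,
\[
P_{T_p}(E_i-p)=I_C(v_i)\le\gamma(p)\,v_i^q,
\]
and equality holds in Lemma~\ref{lem:cone} with $K=T=T_p$. Thus $E_i-p=y+(T_p\cap\clb(0,r))$ for some $y$ and $r$ with $y+T_p=T_p$. As $T_p$ contains no line, $y=0$. Hence $E_i=C\cap\clb(p,r)$ for large $i$, a contradiction.
\end{proof}

\end{document}
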